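\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\begin{center}
\subsection*{Curie temperature of thin ferromagnetic films with weak single-ion anisotropy: a polylogarithmic lower bound without decoupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The spontaneous magnetization of a quantum Heisenberg film with exchange $J$ and easy-axis single-ion anisotropy $K$ is estimated without approximating either term. For every spin $S\ge1$, every number of layers and every $p>2$, we prove that $T_C\ge J/\ln^p(J/K)$ once $K/J$ is small. At this temperature, which lies far above the magnon gap, the magnetization tends to saturation as $K/J\to0$. In place of the random phase approximation we use exact relations between spin correlations and a one-particle Green's function in a random medium. Analytic continuation in a magnetic field makes the resulting bounds local, so that they can be inserted into a contour argument. The exponent predicted by spin-wave theories, $p=1$, is not reached.

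\medskip
\noindent{\bf Keywords:} Quantum Heisenberg model; single-ion anisotropy; Curie temperature; random loops.

\subsection*{1 Introduction}

An isotropic Heisenberg film has no spontaneous magnetization at positive temperature \cite{MW}. Real films nevertheless order at temperatures far above their anisotropy energy. The accepted explanation is that the Curie temperature depends on a weak anisotropy only through its logarithm.

For quantum spins, this explanation has rested on approximations. Fr\"obrich, Kuntz and Saber \cite{FKS} removed the Anderson-Callen decoupling \cite{AC} from the Green's function theory of films by closing the equations of motion exactly in the single-ion terms. They kept the random phase approximation (RPA) for the exchange, and its error is not controlled; see also the review \cite{FK}. Renormalized spin-wave theory predicts $T_C\simeq4\pi JS^2/\ln(J/K)$ for a monolayer \cite{IKK}. Monte Carlo results are available for quantum \cite{Hen} and classical \cite{TO} spins.

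For classical spins, order can be proved by reflection positivity \cite{FL}, with logarithmic bounds for anisotropic rotators \cite{BF}. Disorder near isotropy has been established recently \cite{Pei}. Reflection positivity fails for the quantum ferromagnet \cite{Speer}. Kennedy \cite{Ken} proved order at sufficiently low temperature for spin $1/2$ with any easy-axis exchange anisotropy. In the isotropic quantum case, the spin-wave free energy is now known in two dimensions \cite{Kli}, and spontaneous magnetization and Bloch's law in three \cite{O1,O2}. We know of no proof, for a two-dimensional short-range quantum ferromagnet, of a lower bound on $T_C$ that vanishes more slowly than every power of the anisotropy.

Such a bound is proved here. Let $m(T)$ be the spontaneous magnetization per site and $T_C=\sup\{T:m(T)>0\}$.

\medskip\noindent{\bf Theorem.} {\em Fix the spin $S\ge1$, the number $N$ of square-lattice layers, and $2<p\le q<\infty$. As $K/J\downarrow0$,
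\begin{equation}\label{main}
m(T)\to S\quad\mbox{uniformly for}\quad \ln^p(J/K)\le J/T\le\ln^q(J/K).
\end{equation}
In particular, $T_C\ge J/\ln^p(J/K)$ for all sufficiently small $K/J>0$.}
\medskip

We use the loop representation of Ref.~\cite{loops}. From Refs.~\cite{O1,O2} we take the use of pinned spins, the stable-polynomial inequality for them, the determinant identity that produces a random walk, the bound on the density of swaps, and the idea of routing around sparse obstacles. The versions needed here are derived below. Those papers use isotropy throughout the sample and a completely pinned boundary, and neither is available next to a domain wall. Our two main new steps deal with this. The first is a continuation in the field, based on the Lee-Yang property \cite{LY}, which gives estimates in a square whatever happens outside it. The second is a comparison that cuts a domain wall out of the anisotropic film at a cost below its energy. It uses complex rotations \cite{MS} and a coarse graining of the kind known for Kac potentials \cite{Kac}.

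Section 2 develops the formalism and the local estimates for a monolayer, and Section 3 extends them to $N$ layers. The theorem is proved in Section 4 and discussed in Section 5. Two appendices supply the algebraic and geometric inputs.

\subsection*{2 The Green's function formalism}

On a periodic square lattice, with each nearest-neighbour bond counted once, let
\begin{equation}
{\cal H}=-J\sum_{\la xy\ra}{\bf S}_x\cdot{\bf S}_y-K\sum_x(S^z_x)^2-B\sum_xS^z_x .
\end{equation}
Then $m(T)$ is minus the right derivative at $B=0$ of the infinite-volume free energy per site. From now on $B=0$. We put $s=2S$ and
\begin{equation}\label{par}
\begin{gathered}
\kappa=2K/J,\qquad \beta=J/(2T),\qquad \lambda=\ln(1/\kappa),\qquad g=(\beta/\lambda^2)^{1/30},\\
a=2\lceil\kappa^{-1/2}\rceil,\qquad w=\lceil150s^2\beta\rceil,\qquad h_*=\beta^{-1/2}a^{-2}.
\end{gathered}
\end{equation}
In the range (\ref{main}), each of $g,\beta,w$ lies between two fixed positive powers of $\lambda$, whereas $a$ exceeds every power of $\lambda$. The letters $C,c$ denote positive constants depending at most on $S,N,p,q$, and $\kappa$ is always sufficiently small. Distances are taken in the maximum norm. A set is $*$-connected if it is connected when diagonal steps are allowed.

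\medskip\noindent{\em Loops.}
Write each spin as the symmetric part of $s$ spins $1/2$, called slots. Let $P_{ij}$ exchange the slots $i$ and $j$, and let $n_x^\uparrow,n_x^\downarrow$ count the up and down slots at $x$. Since $(S_x^z)^2=S^2-n_x^\uparrow n_x^\downarrow$, we have ${\cal H}/T=\beta H+{\rm const}$, where
\begin{equation}\label{H}
H=\sum_{\la xy\ra}H_{xy}+\kappa\sum_x\nu_x,\qquad
H_{xy}=\sum_{i\in x,\,j\in y}(1-P_{ij}),\qquad \nu_x=n_x^\uparrow n_x^\downarrow .
\end{equation}
On every pair of slots at neighbouring sites, place a Poisson process of {\em swaps} of rate 1 on the time circle $[0,\beta)$. At time $\beta$, permute the slots of each site uniformly at random. The world lines then form closed loops. A colouring assigns up or down to each loop. The Poisson expansion of the exponential gives
\begin{equation}\label{loop}
\Tr e^{-\beta H}={\mathbb E}\sum_{\rm colourings}e^{-V},\qquad V=\kappa\int_0^\beta\sum_x\nu_x(t)\,dt .
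\end{equation}
Equivalently, place Poisson {\em marks} of rate $\kappa$ on every pair of slots of one site, and replace $e^{-V}$ by the constraint that the two colours at each mark agree. Given the coloured loops, the marks are then Poisson on the pairs of equal colour. Either form may be used at each site.

\medskip\noindent{\em Isotropic systems.}
The rest of this section concerns an auxiliary model on a set of sites $X$. The swaps on bonds inside $X$ remain random. All other swaps, and all permutations at time $\beta$, are fixed arbitrarily. The term $V$ is replaced by $\int\sum_xh_xn_x^\downarrow dt$ with $h_x\ge0$. Every estimate will be uniform in the fixed data.

For disjoint finite sets $A,E$ of slot-time points, called {\em pins}, let $Z(A,E)$ be the partition function with $A$ down and $E$ up. Recolouring the loops through $A$ shows that
\begin{equation}\label{u}
u(A,E):=Z(A,E)/Z(\emptyset,A\cup E)\le1 .
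\end{equation}
Let ${\mathbb P}_E$ be the probability measure with normalization $Z(\emptyset,E)$. In it, a loop meeting $E$ has weight 1. Any other loop has weight $1+z$, where $z=\exp(-\int h\,dt)$ along the loop. Split this weight as $2z+(1-z)$, and call the loop a {\em hole} when the first term is chosen. A loop is twice as likely to be a hole as to be down, and $Z(\emptyset,A\cup E)\le Z(\emptyset,E)$. Hence
\begin{equation}\label{holes}
{\mathbb P}_E(A\mbox{ is down})\le u(A,E),\qquad {\mathbb P}_E(A\mbox{ lies on holes})\le2^{|A|}u(A,E).
\end{equation}
At a given time, a slot is {\em open} if it is not on a hole. A site is {\em closed} if it has no open slot.

\medskip\noindent{\em The Green's function.}
Fix the trajectories of the holes under ${\mathbb P}_{A\cup E}$, and let a walker move backwards in time on the open slots. It jumps at rate 1 to each open slot across a bond inside $X$. It follows the fixed rearrangements, and it is displaced when a hole swaps with it. It is killed at rate $h_x$, and it uses new random jumps on every turn around the time circle.

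Let $v_i(t)$ be the probability that the walker started at $(i,t)$ reaches $A$ before it reaches $E$ or is killed. Between rearrangements, $\dot v_i=\sum_j(v_j-v_i)-h_iv_i$, with the sum over the allowed jumps. The value is reset to 1 at the points of $A$ and to 0 at those of $E$. Write $v(\alpha^-)$ for the value just before a pin $\alpha$, and put
\[
\Theta=\sum_{\alpha\in A}\big(1-v(\alpha^-)\big).
\]
Two facts are derived in Appendix A. First, with $\la\cdot\ra$ the average over the holes,
\begin{equation}\label{test}
u(A,E)\le\Big(\frac1{|A|}\sum_{\alpha\in A}\la v(\alpha^-)\ra\Big)^{|A|}\le e^{-\la\Theta\ra}.
\end{equation}
The first relation is an equality for $|A|=1$. It takes the place of the RPA closure. Second, if a complex number $\zeta$ is added to $h_x$ on any set of sites, then
\begin{equation}\label{LY}
u(A,E)\mbox{ is analytic and }|u(A,E)|\le1\quad\mbox{for Re}\,\zeta>0 .
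\end{equation}

Let $\cE_t(f)=\sum(f_i-f_j)^2$, summed over the pairs between which the walker can jump at time $t$. For any function $\Phi$, the sum $\sum_i\Phi(v_i)$ is periodic in time and unchanged by rearrangements. We balance its changes, first for $\Phi(v)=v$ and then for $\Phi'(v)=v\wedge\theta:=\min(v,\theta)$ with $\theta>0$. This gives
\begin{equation}\label{bal}
\sum_{\alpha\in E}v(\alpha^-)+\int_0^\beta\sum_ih_iv_i\,dt=\Theta,\qquad
\int_0^\beta\cE_t(v\wedge\theta)\,dt\le\theta\,\Theta .
\end{equation}
For the second relation we used $(v_i-v_j)(v_i\wedge\theta-v_j\wedge\theta)\ge(v_i\wedge\theta-v_j\wedge\theta)^2$ and $\Phi(1)-\Phi(v)\le\theta(1-v)$. The losses at $E$ and by killing were dropped.

The walker cannot move far in one period. An extra swap joins two loops or splits one, and so multiplies the total loop weight by at most 2. By the Poisson insertion formula, the joint density of $j$ distinct swaps is therefore at most $2^j$. A displacement beyond $w$ requires $w$ time-ordered events along a self-avoiding lattice path, each a swap or a jump of the walker. Suppose that the $w$-neighbourhood of the starting point lies in $X$. Allowing six neighbours per site and averaging over the holes, we get
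\begin{equation}\label{speed}
{\rm Prob}(\mbox{displacement}>w\mbox{ within time }\beta)\le(18s^2\beta)^w/w!\le e^{-w}.
\end{equation}

\medskip\noindent{\em Oscillation at a fixed time.}
Let $b$ be a square of side between $a/2$ and $5a$ whose $w$-neighbourhood lies in $X$. Let $\cE^b$ be the part of $\cE_t$ from that neighbourhood. Suppose that, for $j\le\lceil\lambda\rceil$ sites in it,
\begin{equation}\label{closed}
{\rm Prob}(j\mbox{ given sites are all closed at time }t)\le(Cj\beta^{-1/2})^{7j/4}.
\end{equation}
Take $r\le\beta$ sites $x_1,\dots,x_r$ further than $3w$ from the complement of $b$, and put
\[
I=\sum_{y\in b}\Big(\frac1r\sum_{l=1}^r\frac1{1+|y-x_l|}\Big)^2 .
\]
Appendix B assigns a number $\bar f$, independent of the $x_l$, to every function $f\ge0$ on the open slots. It shows that, outside an event of probability $C(\beta^{-7/8}+r\beta^{-3/2})$, all such $f$ satisfy
\begin{align}
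\frac1r\sum_l\max_{|i-x_l|\le2w}|f_i-\bar f|&\le\sqrt{g(I+1)\cE^b(f)},\label{osc}\\
\bar f&\le Ca^{-2}\sum_{i\in b}f_i+\sqrt{g\cE^b(f)}.\label{mean}
\end{align}
The constant in (\ref{mean}) does not depend on the one in (\ref{closed}). We call $t$ {\em regular} if these inequalities hold. By Markov's inequality, at least half of all times are regular, except with twice the probability just stated.

\medskip\noindent{\em Polarization by a weak field.}
There is a constant $C_0$ with the following property. Let $b\subset X$ be a square of side between $a$ and $5a$ on which $h_x\ge h_*$. Let $A\subset b$ consist of points at one time, further than $\sqrt a$ from the complement of $b$. Then, for every $E$,
\begin{equation}\label{pol}
u(A,E)\le\big(C_0|A|\beta^{-1/2}\big)^{|A|}.
\end{equation}

To prove this, let $\eta_j=0.99^j$, and let $b_j$ consist of the sites further than $6w(j+1)$ from the complement of $b$. We show by induction that (\ref{pol}) holds for all $E$ and all single-time $A\subset b_j$ whenever $h_x\ge\eta_j$ on $b$. We stop at the first $j$ with $\eta_j\le h_*$. This takes at most $C\lambda$ steps, and $C\lambda w<\sqrt a$.

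For $j=0$, the walker has to survive a full period in order to reach $A$ again. Thus $\la v(\alpha^-)\ra\le e^{-\beta}+e^{-w}$, and (\ref{test}) gives the claim.

Now let $h_x\ge\eta_{j+1}$ on $b$, and consider the fields $h_x-\eta_{j+1}+\zeta$ on $b$. For $A\subset b_j$, the bound (\ref{pol}) holds on the ray $\zeta\ge\eta_j$, and (\ref{LY}) holds in the right half-plane. Seen from $\zeta=\eta_{j+1}$, the ray has harmonic measure $(2/\pi)\arcsin0.99>7/8$, as the map $\zeta\mapsto\zeta^2$ shows. The maximum principle for $\ln|u|$ therefore gives, at the actual field,
\[
u(A,E)\le(C_0|A|\beta^{-1/2})^{7|A|/8},\qquad A\subset b_j .
\]
Choose two slots at each site and use (\ref{holes}). It follows that (\ref{closed}) holds in $b_j$ for every set of pins.

It remains to restore the full exponent for $A\subset b_{j+1}$. Fix $\alpha\in A$ and put $\theta=\frac12C_0|A|\beta^{-1/2}$. We apply (\ref{osc}) and (\ref{mean}) in $b_j$ shrunk by $w$, with $r=1$ and $x_1$ the site of $\alpha$. Here $I\le C\lambda$. Suppose that half of the times are regular. Since $\Theta\le|A|$, Eq.~(\ref{bal}) provides a regular time at which
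\[
\sum_{i\in b}v_i\le\frac{C|A|}{h_*\beta},\qquad \cE_t(v\wedge\theta)\le\frac{5\theta|A|}\beta .
\]
At this time, every open slot within $2w$ of $\alpha$ satisfies
\[
v_i\wedge\theta\le C|A|\beta^{-1/2}+C\sqrt{g\lambda\theta|A|/\beta}
\le C\theta\big(C_0^{-1}+C_0^{-1/2}\big),
\]
because $g\lambda\le\beta^{1/2}$. The constant $C$ is independent of $C_0$. For large $C_0$, all these slots therefore have $v_i<\theta$. Run the walker from $\alpha$ back to this time. By (\ref{speed}),
\[
\la v(\alpha^-)\ra\le\theta+e^{-w}+C\beta^{-7/8}\le2\theta .
\]
Equation (\ref{test}) now completes the induction.

\medskip\noindent{\em The cost of sharp walls.}
A {\em box} is a square of side $3a$, and a {\em patch} is a square of side $k=\lceil\ln\lambda\rceil$. Consider all pairs consisting of a patch in a given box and a time. The box is {\em sharp} if the completely down patches and the completely up patches each make up a fraction at least $1/\beta$ of these pairs.

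Let $h_x=h_*$ on $X$, and let $D,E$ be sets of pins outside $X$. Take $R$ boxes whose concentric squares of side $5a$ are disjoint and lie in $X$. Square brackets after $Z$ will denote a factor or constraint inserted in the partition function. We claim that
\begin{equation}\label{sharp}
Z(D,E)[\mbox{all $R$ boxes are sharp}]\le e^{-c\beta R/g^3}Z(\emptyset,D\cup E).
\end{equation}

Put $r=\lfloor\beta/(g^3k^2)\rfloor\ge\lambda$. A sample consists of a uniform time and $r$ independent uniform patches in a box. Call it admissible if its patches are disjoint and their lower left corners have $I\le g$, computed in the concentric square of side $4a$. An admissible sample contains $n=sk^2r$ slots.

In a sharp box, a fraction at least $1/(2\beta)$ of the times have a fraction at least $1/(2\beta)$ of down patches. Fix such a time and condition all sampled patches to be down. Their corners are then independent, with point probabilities at most $C\beta/a^2$. In particular, overlaps have vanishing probability. Moreover, summation over the square gives
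\[
\sum_y\frac1{(1+|y-x|)(1+|y-x'|)}\le C\ln\frac{Ca}{1+|x-x'|}.
\]
The mean of $I$ is thus at most $C\lambda/r+C\ln\beta=o(g)$. So a sample is admissible and down with probability at least $\frac12(2\beta)^{-r-1}=e^{-o(n)}$. The same holds for up.

Average over two independent samples per box. The left side of (\ref{sharp}) is then at most $e^{o(n)R}$ times the supremum of $Z(D\cup D',E\cup E')$, where $D'$ and $E'$ each consist of one admissible sample per box. By (\ref{u}) and (\ref{test}), it suffices to show that $\la\Theta\ra\ge cnR$ for these pins.

Fix one box, with samples $D'_b,E'_b$. Equations (\ref{holes}) and (\ref{pol}) give (\ref{closed}) for its square of side $4a$. With probability at least $1/2$, half of the times are regular for both samples. On this event, either $\int\cE^b_t(v)dt\ge n$, or some regular time has $\cE^b_t(v)\le2n/\beta$. In the second case the right side of (\ref{osc}) is $O(g^{-1/2})$.

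Run the walkers from both samples back to that time. Unless they move further than $w$, those from $D'_b$ meet no down pin and those from $E'_b$ meet no up pin. The killing probability is at most $h_*\beta=o(1)$. Hence the average of $v(\alpha^-)$ is at most $\bar v+o(1)$ over $D'_b$ and at least $\bar v-o(1)$ over $E'_b$, up to errors whose means are bounded by (\ref{speed}). Combining the two cases,
\[
\Big\la\sum_{D'_b}(1-v(\alpha^-))+\sum_{E'_b}v(\alpha^-)+\int\cE^b_t(v)\,dt\Big\ra\ge n/3 .
\]
After summation over the boxes, each of the three terms is at most $\la\Theta\ra$, by (\ref{bal}). Thus $\la\Theta\ra\ge nR/9$, which proves (\ref{sharp}).

\subsection*{3 The multilayer case}

For $N$ layers, the Hamiltonian also contains the bonds between adjacent layers. Distances are measured in the plane of the film. Squares, boxes and patches extend through all layers, so a sample has $n=Nsk^2r$ slots.

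Equations (\ref{H})--(\ref{bal}) hold on any graph, and (\ref{speed}) already allows six neighbours. Only (\ref{osc}) and (\ref{mean}) use planar geometry. Apply Appendix B to each layer $l$, obtaining a function $F_l$ with mean $\bar f_l$. At least $3/4$ of the sites of each layer are exterior in the sense defined there. At least half of the bonds between layers $l$ and $l+1$ therefore have two exterior ends. Average the inequality
\[
|\bar f_l-\bar f_{l+1}|\le|\bar f_l-F_l(x)|+|F_l(x)-F_{l+1}(x)|+|F_{l+1}(x)-\bar f_{l+1}|
\]
over these bonds. The middle term is at most $\sqrt{\cE^b(f)}$, and the other two are controlled by (\ref{B4}). Hence $|\bar f_l-\bar f_{l+1}|\le Cg^{1/4}\sqrt{\cE^b(f)}$.

Together with (\ref{B3}), this gives (\ref{osc}) and (\ref{mean}) for the film, with $\bar f=\bar f_1$. The derivations of (\ref{pol}) and (\ref{sharp}) then apply unchanged.

\subsection*{4 Results for the magnetization and the Curie temperature}

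We return to the anisotropic measure (\ref{loop}), for any fixed $N$. Put
\[
M'=\lceil\lambda g^5\rceil,\qquad M=\lceil g^5\rceil M',\qquad\mbox{so that}\quad M\le C\beta^{1/2}/g^5 .
\]
Take a torus whose side is a multiple of $Ma$. Divide it into {\em cells} of side $a$, and group these into {\em blocks} of $M\times M$ cells.

For a cell $\sigma$, let $d(\sigma)$ be the time-averaged fraction of down slots in the box of nine cells centred on $\sigma$. Put $e(\sigma)=\min(d(\sigma),1-d(\sigma))$. The {\em label} of $\sigma$ is up if $d(\sigma)<1/2$ and down otherwise. A block is {\em bad} if the sum of $e(\sigma)$ over its cells is at least $M/g$, and good otherwise. The central estimate is that, for every $*$-connected set $\gamma$ of $|\gamma|$ blocks,
\begin{equation}\label{peierls}
{\rm Prob}(\gamma\mbox{ is a $*$-component of the bad blocks})\le e^{-\beta|\gamma|/2}.
\end{equation}

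\medskip\noindent{\em Choice of a collar.}
Let $X_j$ consist of the sites within $jM'a$ of $\gamma$. If $\gamma$ is a component, the rings $X_{j+1}\setminus X_j$ with $1\le j<\lceil g^5\rceil$ lie in at most $8|\gamma|$ good blocks. For some $j$, the sets $X=X_j$ and $Y=X_{j+1}\setminus X_j$ therefore satisfy
\begin{equation}\label{collar}
\sum_{\sigma\subset\gamma}e(\sigma)\ge M|\gamma|/g,\qquad \sum_{\sigma\subset Y}e(\sigma)\le CM'|\gamma|/g .
\end{equation}
We fix $j$ and bound the probability of (\ref{collar}). Note that $|X|\le CM^2a^2|\gamma|$ and $|Y|\le CMM'a^2|\gamma|$. Each of the two sets has at most $CMa|\gamma|$ boundary bonds. We first establish three bounds, each of which fails with probability at most $2e^{-\beta|\gamma|}$.

\medskip\noindent{\em Marks in the collar.}
Call a mark {\em wrong} if its colour differs from the label of its cell. Given a colouring that satisfies (\ref{collar}), the numbers of marks and of wrong marks in $Y$ are Poisson variables. Since $\kappa a^2\le C$, their means are at most $C\beta M^2|\gamma|$ and $C\beta M'|\gamma|/g$. Poisson tail bounds give, with the stated probability,
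\begin{equation}\label{marks}
\#\{\mbox{marks in }Y\}\le C\beta M^2|\gamma|,\qquad
\#\{\mbox{wrong marks in }Y\}\le C\beta M'|\gamma|/g .
\end{equation}

\medskip\noindent{\em Crossings of the collar.}
A {\em crossing} is a piece of a loop that jumps from $X$ into $Y$, stays in $Y$ without meeting a mark, and then jumps out of $X\cup Y$. Let $Q$ be the number of up crossings.

Define $H'$ from $H$ by two replacements, in which $s^\pm$ are the ladder operators of a slot:
\[
\begin{array}{ll}
P_{ij}\to(1+\kappa^{-2}s_j^-)P_{ij}&\quad(i\in X,\ j\in Y),\\[2pt]
P_{jl}\to(1+\kappa s_l^+)P_{jl}&\quad(j\in Y,\ l\notin X\cup Y).
\end{array}
\]
The operator $H'$ preserves the symmetric subspace. Its loop expansion has nonnegative terms. Among them are those obtained by turning any subset of the up crossings down, with a factor $\kappa^{-1}$ for each. No mark is violated, and the subset can be read off from the inserted flips. Hence
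\[
\la e^{\lambda Q}\ra\le\Tr e^{-\beta H'}/\Tr e^{-\beta H}.
\]

Let $\phi_x=3\lambda\max\{0,1-{\rm dist}(x,X)/(M'a)\}$ and $G=\sum_x\phi_xn_x^\downarrow$. In $e^{-G}H'e^G$, each inserted term has norm at most $C\kappa$. In the Hermitian part, the off-diagonal elements of $P_{ij}$ are multiplied by $\cosh(\phi_i-\phi_j)$. The Hermitian part thus differs from $H$ in norm by at most
\[
C\Big(\frac\lambda{M'a}\Big)^2MM'a^2|\gamma|+C\kappa Ma|\gamma|\le C\lambda^2M|\gamma|/M' .
\]
The matrix inequality $|\Tr e^O|\le\Tr e^{(O+O^\dagger)/2}$ gives $\la e^{\lambda Q}\ra\le\exp(C\beta\lambda^2M|\gamma|/M')$. Down crossings obey the same bound by symmetry. By Markov's inequality, with the stated probability,
\begin{equation}\label{cross}
\#\{\mbox{crossings}\}\le C\beta\lambda M|\gamma|/M'\le C\beta M|\gamma|/g^5 .
\end{equation}

\medskip\noindent{\em Mixed bonds.}
Let $\chi_{xy}$ be the indicator that the $2s$ slots at $x$ and $y$ do not all have one colour. The kernel of $H_{xy}$ is the multiplet of total spin $2S$. For $S\ge1$, each of its $S^z$-eigenstates other than the two fully polarized ones has a component with $|S_x^z|<S$. The kernel of $H_{xy}+\nu_x+\nu_y$ is therefore spanned by those two states. As the space is finite-dimensional, $c\chi_{xy}\le H_{xy}+\nu_x+\nu_y$.

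Put $U=\sum_{\la xy\ra\subset X}(c\chi_{xy}-\nu_x-\nu_y)$. Let $H_X$ and $H_{X^c}$ be the parts of $H$ inside and outside $X$. Then
\[
H-U\ge H_{X^c},\qquad H\le H_X+H_{X^c}+CMa|\gamma| ,
\]
and $H_X$ has the eigenvalue zero. Since $\beta Ma|\gamma|\le|X|$,
\[
\Big\la\exp\int U\,dt\Big\ra=\frac{\Tr e^{-\beta(H-U)}}{\Tr e^{-\beta H}}\le e^{C|X|}.
\]
With the stated probability, therefore,
\begin{equation}\label{mixed}
\int\sum_{\la xy\ra\subset X}\chi_{xy}\,dt\le CV_X/\kappa+C|X| ,
\end{equation}
where $V_X$ is the part of $V$ from $X$.

\medskip\noindent{\em Smooth and sharp walls.}
Equations (\ref{collar}) and (\ref{mixed}) imply at least one of the following:
\begin{itemize}
\item[(i)] $V_X\ge c\beta M|\gamma|/g^2$;
\item[(ii)] at least $cM|\gamma|/g$ cells of $\gamma$ have sharp boxes whose concentric squares of side $5a$ are disjoint.
\end{itemize}
Indeed, the cells with $e(\sigma)<1/(2gM)$ contribute at most $M|\gamma|/(2g)$ to the first sum in (\ref{collar}). If the cells with sharp boxes contribute at least $M|\gamma|/(4g)$, a fixed fraction of them gives (ii).

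Otherwise, that much comes from cells with $e(\sigma)\ge1/(2gM)$ whose boxes are not sharp. In such a box, the fraction of patches containing both colours is at least $e(\sigma)-1/\beta-Ck/a\ge e(\sigma)/2$. Each of these patches contains a bond with $\chi_{xy}=1$. A bond lies in at most $k^2$ patches and nine boxes. The left side of (\ref{mixed}) is thus at least $ca^2\beta M|\gamma|/(gk^2)$. This is much larger than $|X|$, and (i) follows because $k^2\le g$.

\medskip\noindent{\em Removal of the wall.}
Condition on all swaps except those on bonds inside $X$, on all permutations at time $\beta$, and on the positions of all marks outside $X$. Colours are not conditioned on. Inside $X$ we use the weight $e^{-V_X}$.

The fixed data determine the excursions, that is, the pieces of loops from an exit from $X$ to the next entrance. On every excursion that meets a mark, put a pin at its first mark. Let ${\cal P}$ be the set of these pins, and let $D\subset{\cal P}$ be the subset coloured down. The outside marks allow certain sets $D$, always including $D=\emptyset$. The loops that never enter $X$ contribute the same factor for every allowed $D$. Up to a common constant, the conditional weight of an allowed $D$ is therefore $Z_0(D)[e^{-V_X}]$. Here $Z_h(D)$ stands for $Z(D,{\cal P}\setminus D)$ in the isotropic system with field $h$ on $X$ and zero field elsewhere.

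We count the sets $D$ compatible with (\ref{marks}) and (\ref{cross}). An excursion whose pin lies outside $Y$ begins with a crossing. So $D$ is determined by the colours of the crossings, the labels of the cells in $Y$, and the set of wrong marks in $Y$. The logarithm of the number of choices is at most
\begin{equation}\label{entropy}
C\beta M|\gamma|/g^5+CM^2|\gamma|+C(\beta M'|\gamma|/g)\ln\lambda\le C\beta M|\gamma|/g^5 .
\end{equation}
The third term comes from $\sum_{j\le l}\binom nj\le(en/l)^l$, with $n$ and $l$ the two bounds in (\ref{marks}).

For the normalization we keep only $D=\emptyset$ and switch on the field $h_*$. Apply (\ref{holes}) and (\ref{pol}) with $|A|=1$ in each cell of $X$. Every slot is down with probability at most $C_0\beta^{-1/2}$, except for a fraction $C/\sqrt a$ of the slots near cell boundaries. The mean of $V_X$ in this measure is thus at most $C\kappa\beta^{1/2}|X|$. Jensen's inequality gives
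\begin{equation}\label{den}
Z_0(\emptyset)[e^{-V_X}]\ge Z_{h_*}(\emptyset)[e^{-V_X}]\ge e^{-C\beta^{1/2}M^2|\gamma|}Z_{h_*}(\emptyset).
\end{equation}

In the numerator, switching on the field costs at most a factor $e^{h_*\beta s|X|}\le e^{C\beta^{1/2}M^2|\gamma|}$. In case (i) we use the factor $e^{-V_X}$ and (\ref{u}). In case (ii) we use (\ref{sharp}) and sum over at most $2^{M^2|\gamma|}$ families of boxes. For every $D$, this gives
\begin{equation}\label{num}
Z_0(D)[e^{-V_X};\mbox{(i) or (ii)}]\le e^{C\beta^{1/2}M^2|\gamma|-c\beta M|\gamma|/g^4}Z_{h_*}(\emptyset).
\end{equation}
Now $\beta^{1/2}M^2\le C\beta M/g^5$. Every loss in (\ref{entropy})--(\ref{num}) is therefore smaller than the gain $c\beta M|\gamma|/g^4$ by a factor of order $1/g$. The probability of (\ref{collar}) is at most
\[
e^{-c\beta M|\gamma|/g^4}+6e^{-\beta|\gamma|}.
\]
Summing over the fewer than $\lceil g^5\rceil$ collars proves (\ref{peierls}).

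\medskip\noindent{\em The magnetization.}
The values of $d$ at adjacent cells differ by at most $1/3$. Adjacent cells with different labels therefore both have $e\ge1/6$. Two adjacent good blocks contain at most $CM/g$ such pairs. By the isoperimetric inequality in a rectangle, all but a fraction $C/g$ of their cells have one label. So each good block has a sign, and adjacent good blocks have the same sign. The time-averaged magnetization per site of a good block is $\pm S(1-O(1/g))$.

At most $(8e)^j$ $*$-connected sets of $j$ blocks contain a given block. By (\ref{peierls}), with probability tending to 1 as the torus grows, every bad component has diameter less than a tenth of its side. The expected fraction of blocks lying in, or enclosed by, such components is at most $\sum_jj^2(8e)^je^{-\beta j/2}\le Ce^{-\beta/2}$. Any two of the other blocks are joined by a path of good blocks, by the boundary property quoted in Appendix B. They therefore have the same sign.

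The total spin ${\cal M}=\sum_xS^z_x$ is constant in time. On a torus $\Lambda$ we thus have
\[
\liminf_{|\Lambda|\to\infty}\la|{\cal M}|\ra/|\Lambda|\ge S(1-C/g).
\]
The last step is that of Griffiths \cite{Gri}. Since ${\cal M}$ commutes with ${\cal H}$, a field $B>0$ multiplies the partition function by
\[
\la e^{B{\cal M}/T}\ra\ge\tfrac12e^{B\la|{\cal M}|\ra/T},
\]
where symmetry and Jensen's inequality were used. Letting $|\Lambda|\to\infty$ and then $B\downarrow0$ gives
\begin{equation}\label{final}
m(T)\ge S\Big[1-C\Big(\frac TJ\ln^2\frac JK\Big)^{1/30}\Big]
\end{equation}
throughout the range (\ref{main}). This proves the theorem.

\subsection*{5 Conclusions}

With both the exchange and the single-ion anisotropy treated exactly, a quantum Heisenberg film is almost saturated at $T=J/\ln^p(J/K)$, for any $p>2$ and small $K/J$. Conversely, at a given low temperature an anisotropy as small as $J\exp[-(J/T)^{1/p}]$ suffices to order the film. For $S=1$ and $S=3/2$, a fourth-order anisotropy only shifts $K$ \cite{FKS}, so it is covered whenever the shifted value is small and positive.

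The logarithmic scale is the correct one. In the Bogoliubov inequality used in Ref.~\cite{MW}, the anisotropy adds at most $CK$ per site to the double commutator. That argument then gives $m(T)^2\le CJ/[T\ln(J/K)]$. Along $T=J/\ln^p(J/K)$, the magnetization therefore tends to 0 for $p<1$, while (\ref{final}) shows that it tends to $S$ for $p>2$.

The interval $1\le p\le2$ and the predicted prefactor remain open. Monotonicity of $m$ in $T$ is neither used nor proved, and no statement is made below the temperature range (\ref{main}). Strong anisotropy and the dipole coupling have not been treated.

\subsection*{Appendix A: Derivation of the exact relations}

The derivation of (\ref{test}) adapts Refs.~\cite{O1,O2} to a field. That of (\ref{LY}) follows the contraction method of Ref.~\cite{LY}. Approximate the Poisson swaps by independent Bernoulli swaps in short time steps. All quantities below converge in the limit. By Hurwitz's theorem, a limit of zero-free functions is zero-free unless it vanishes identically. This exception is excluded below by positivity at real parameters.

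\medskip\noindent{\em Zeros.}
Let $\Omega$ be the open right half-plane or the open unit disc. We use the following theorem \cite{BBL}. Suppose that a polynomial of degree at most one in each variable has no zero with all variables in $\Omega$. Then neither has any convex combination of it with the polynomial obtained by exchanging two variables.

Cut the time circle at the pin times. To each interval assign the generating polynomial of its colourings, with a factor $x_i$ for each initially down slot and $y_j$ for each finally down slot. It is built from $\prod_i(1+x_iy_i)$, which is zero-free in $\Omega$, by permutations, Bernoulli swaps and scalings $y_j\to e^{-h_j\,dt}y_j$. It is therefore zero-free in the half-plane for real fields, and in the disc for Re$\,h_j\ge0$.

Multiply these polynomials. Joining an outgoing variable $y$ to the incoming variable $x$ at the same point replaces $c_0+c_1x+c_2y+c_3xy$ by $c_0+c_3$. This preserves the absence of zeros in both domains. For the half-plane, put $x=1/t$ and $y=t$, multiply by $t$, differentiate in $t$ (Gauss-Lucas theorem) and let $t\to0$. For the disc, put $x=y=t$. The product of the roots shows that $|c_3|\le|c_0|$, so $c_0+c_3z\ne0$ for $|z|<1$, and we let $z\to1$. A point of $E$ is imposed by the limit $x=y=0$.

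In the disc, keep a common variable $z$ when joining the points of $A$. The result is a polynomial in $z$ of degree at most $|A|$, with no zero for $|z|<1$ and Re$\,\zeta>0$. Its constant term is $Z(\emptyset,A\cup E)$ and its coefficient of $z^{|A|}$ is $Z(A,E)$. This proves (\ref{LY}).

In the half-plane, leave the points of $A$ unjoined and set all their variables equal to $t$. Follow the line from $\alpha\in A$ to the next pin. Let $\xi_\alpha=\exp(-\int h\,dt)$ along this piece if that pin is in $A$, and $\xi_\alpha=0$ otherwise. After division by $Z(\emptyset,A\cup E)$, the polynomial is $\la\prod_\alpha(1+t^2\xi_\alpha)\ra$, averaged under ${\mathbb P}_{A\cup E}$. It has no zero for Re$\,t>0$, so it equals $\prod_{j=1}^{|A|}(1+t^2\mu_j)$ with $\mu_j\ge0$. Its coefficient of $t^{2|A|}$ is $u(A,E)$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{A1}
u(A,E)\le\Big(\frac1{|A|}\Big\la\sum_\alpha\xi_\alpha\Big\ra\Big)^{|A|}.
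\end{equation}

\medskip\noindent{\em Determinants.}
Under the Poisson law, fixing the trajectories of a set of lines leaves independent Poisson swaps on the slot pairs that avoid those lines. The weight of the holes depends only on their trajectories. Given the holes, the remaining swaps therefore have this Poisson law, reweighted by $\prod(1-z)$ over the remaining loops that meet no pin.

Let $\Pi$ be the matrix that carries each open point at a cut to the next cut. Give it the weight $\exp(-\int h\,dt)$, or weight zero if it starts in $E$. The reweighting factor is $\Delta(\Pi)=\det(1-\Pi_{A^cA^c})$. Let $\Gamma_z$ be block diagonal, equal to the identity on $A^c$ and with all entries equal to $z$ on $A\times A$. The Schur complement formula gives
\[
\det(1-\Pi\Gamma_z)=\Delta(\Pi)\big(1-z\rho(\Pi)\big).
\]
Here $\rho(\Pi)=\sum_\alpha\xi_\alpha$ is the total weight of first-return paths from $A$ to $A$. If $\Delta(\Pi)=0$, both sides vanish.

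Each Bernoulli swap changes $\Pi$ by a matrix of rank at most one. The left side is thus affine in each of the independent Bernoulli variables. Its mean is consequently its value at the mean matrix $\bar\Pi$, which is the propagator of the walker. Comparing coefficients of $z$,
\[
{\mathbb E}\,\Delta(\Pi)=\Delta(\bar\Pi),\qquad {\mathbb E}[\Delta(\Pi)\rho(\Pi)]=\Delta(\bar\Pi)\rho(\bar\Pi).
\]
Hole configurations with $\Delta(\bar\Pi)=0$ have zero weight and can be ignored. For all others, the conditional mean of $\sum_\alpha\xi_\alpha$ is $\rho(\bar\Pi)=\sum_\alpha v(\alpha^-)$. With (\ref{A1}) and $x\le e^{x-1}$, this proves (\ref{test}).

\subsection*{Appendix B: Oscillations on a lattice with holes}

We derive (\ref{osc}) and (\ref{mean}) for one layer. For a finite $*$-connected set $\cK\subset{\mathbb Z}^2$, let its hull be the complement of the infinite nearest-neighbour component of ${\mathbb Z}^2\setminus\cK$. Let $\partial\cK$ be the set of sites outside the hull that are $*$-adjacent to $\cK$. We use the fact that $\partial\cK$ is connected by nearest-neighbour steps \cite{Tim}.

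Let $\cK(y)$ be the $*$-cluster of closed sites at $y$, taken to be empty if $y$ is not closed. Counting connected sets and using (\ref{closed}), we have for $y\in b$ and $j\le\lceil\lambda\rceil$
\begin{equation}\label{B1}
{\rm Prob}(|\cK(y)|\ge j)\le(8e)^j(Cj\beta^{-1/2})^{7j/4}\le g^{-j}.
\end{equation}
Call a site of $b$ {\em exterior} if it lies in no hull of a cluster meeting $b$. We discard the following three events.
\begin{enumerate}
\item A cluster meeting $b$ has at least $\lceil\lambda\rceil$ sites. This has probability at most $Ca^2g^{-\lambda}\le\beta^{-1}$.
\item A cluster with at least four sites comes within $3w$ of some $x_l$. This has probability at most $Crw^2\beta^{-7/2}\le Cr\beta^{-3/2}$.
\item The hulls of clusters with fewer than $\lceil\lambda\rceil$ sites cover more than a quarter of $b$. A cluster of $j$ sites has a hull of at most $j^2$ sites. By (\ref{B1}) and Markov's inequality, this has probability at most $C\beta^{-7/8}$.
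\end{enumerate}
Fewer than four sites enclose nothing. Every site within $2w$ of an $x_l$ is therefore either closed or exterior.

Choose one open slot at every site that is not closed. At an exterior site, let $F$ be the value of $f$ on that slot. Hulls are nested or disjoint. On the maximal hull belonging to a cluster $\cK$, let $F$ be the value of $f$ on the chosen slot at one site of $\partial\cK$. Define $\bar f$ as the mean of $F$ over $b$.

At most $4|\cK|$ bonds leave that hull, and each joins $\cK$ to $\partial\cK$. The set $\partial\cK$ is connected, contains no closed site and has at most $8|\cK|$ sites. On each of these bonds, $|\nabla F|^2$ is thus at most $8|\cK|$ times the energy of $f$ in $\partial\cK$. A site belongs to at most eight such boundaries. For a bond $e=\la yy'\ra$ put $W_e=1+|\cK(y)|^2+|\cK(y')|^2$. Then
\[
\sum_{e\subset b}|\nabla F(e)|^2/W_e\le C\cE^b(f).
\]

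With cluster sizes truncated at $\lceil\lambda\rceil$, every moment of $W_e$ is bounded by a constant, by (\ref{B1}). Let $\psi\ge0$ be a deterministic function on the bonds. Minkowski's and Markov's inequalities, for a sufficiently high fixed moment, give $\sum W_e\psi_e^2\le g^{1/2}\sum\psi_e^2$ except with probability $\beta^{-10}$. In that case, by the Cauchy-Schwarz inequality,
\begin{equation}\label{B2}
\sum_{e\subset b}|\nabla F(e)|\psi_e\le Cg^{1/4}\|\psi\|_2\sqrt{\cE^b(f)}\qquad\mbox{for all }f .
\end{equation}
We use this for at most $Crw^2\le C\beta^3$ functions $\psi$, so the exceptions are negligible.

Join $y\in b$ to every site of $b$ by a lattice path that follows the straight segment. The fraction of these paths using a bond $e$ is at most $C\psi^y_e$, where $\psi^y_e=1/(1+|e-y|)$. Hence
\[
|F(y)-\bar f|\le C\sum_e|\nabla F(e)|\psi^y_e .
\]
For $|y-x_l|\le2w$ we have $\psi^y_e\le\psi^y_e{\bf 1}_{\{|e-y|\le2w\}}+2\psi^{x_l}_e$. The first function has squared norm at most $C\ln w$, and we apply (\ref{B2}) to it for each $y$. The average of the second over $l$ has squared norm at most $CI$, and we apply (\ref{B2}) to that average.

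An exterior site has a neighbour that is not closed. The values of $f$ on its open slots therefore differ by at most $2\sqrt{\cE^b(f)}$. Altogether,
\begin{equation}\label{B3}
\frac1r\sum_l\max_{|i-x_l|\le2w}|f_i-\bar f|\le Cg^{1/4}\sqrt{(\ln w+I)\cE^b(f)} .
\end{equation}
This implies (\ref{osc}), since $\ln w=o(g^{1/2})$.

Finally, the average of $\psi^y_e$ over $y\in b$ is at most $C/a$. Equation (\ref{B2}) with constant $\psi$ gives
\begin{equation}\label{B4}
\frac1{|b|}\sum_{y\in b}|F(y)-\bar f|\le Cg^{1/4}\sqrt{\cE^b(f)} .
\end{equation}
The exterior sites make up at least $3/4$ of $b$. Averaging $\bar f\le F(y)+|F(y)-\bar f|$ over them proves (\ref{mean}).

\begin{thebibliography}{99}
\bibitem{MW} N.D. Mermin, H. Wagner, Phys. Rev. Lett. {\bf 17} (1966) 1133.
\bibitem{FKS} P. Fr\"obrich, P.J. Kuntz, M. Saber, arXiv:cond-mat/0201097.
\bibitem{AC} F.B. Anderson, H.B. Callen, Phys. Rev. {\bf 136} (1964) A1068.
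\bibitem{FK} P. Fr\"obrich, P.J. Kuntz, Phys. Rep. {\bf 432} (2006) 223.
\bibitem{IKK} V.Yu. Irkhin, A.A. Katanin, M.I. Katsnelson, Phys. Rev. B {\bf 60} (1999) 1082.
\bibitem{Hen} P. Henelius, P. Fr\"obrich, P.J. Kuntz, C. Timm, P.J. Jensen, Phys. Rev. B {\bf 66} (2002) 094407.
\bibitem{TO} D. Torelli, T. Olsen, arXiv:1808.06400.
\bibitem{FL} J. Fr\"ohlich, E.H. Lieb, Commun. Math. Phys. {\bf 60} (1978) 233.
\bibitem{BF} J. Bricmont, J.-R. Fontaine, Commun. Math. Phys. {\bf 87} (1982) 417.
\bibitem{Pei} Y.R. Pei, arXiv:2611.01532.
\bibitem{Speer} E.R. Speer, Lett. Math. Phys. {\bf 10} (1985) 41.
\bibitem{Ken} T. Kennedy, Commun. Math. Phys. {\bf 100} (1985) 447.
\bibitem{Kli} A. Klippel, arXiv:2608.25506.
\bibitem{O1} OpenAI, {\em Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint, 24 September 2026, github.com/openai/math.
\bibitem{O2} OpenAI, {\em Bloch's law for finite-range Heisenberg ferromagnets in three dimensions}, preprint, 5 October 2026, github.com/openai/math.
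\bibitem{loops} B. T\'oth, Lett. Math. Phys. {\bf 28} (1993) 75; M. Aizenman, B. Nachtergaele, Commun. Math. Phys. {\bf 164} (1994) 17; B. Nachtergaele, in {\em Probability and Phase Transition}, ed. G. Grimmett (Kluwer, 1994).
\bibitem{LY} T. Asano, J. Phys. Soc. Japan {\bf 29} (1970) 350; M. Suzuki, M.E. Fisher, J. Math. Phys. {\bf 12} (1971) 235.
\bibitem{MS} O.A. McBryan, T. Spencer, Commun. Math. Phys. {\bf 53} (1977) 299; T. Koma, H. Tasaki, Phys. Rev. Lett. {\bf 68} (1992) 3248.
\bibitem{Kac} M. Cassandro, E. Presutti, Markov Process. Related Fields {\bf 2} (1996) 241; A. Bovier, M. Zahradn\'{\i}k, J. Stat. Phys. {\bf 87} (1997) 311.
\bibitem{Gri} R.B. Griffiths, Phys. Rev. {\bf 152} (1966) 240.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T.M. Liggett, J. Amer. Math. Soc. {\bf 22} (2009) 521; J. Borcea, P. Br\"and\'en, Comm. Pure Appl. Math. {\bf 62} (2009) 1595.
\bibitem{Tim} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141} (2013) 475.
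\end{thebibliography}

\end{document}
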